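\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\rn}[1]{\|#1\|_{(\rho)}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential decay from symmetry and compactness]
{Exponential decay of dispersion managed solitons from symmetry and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

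\begin{abstract}
We give a short proof of the theorem of Green and Hundertmark that dispersion
managed solitons and their Fourier transforms decay exponentially, for all
non-negative average dispersions and all of their dispersion profiles. The
proof uses no weighted estimate for the nonlinearity. One compactness
statement and the contraction principle show that the translates and the
modulations of a soliton depend analytically on the group parameter, which
implies both decay bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about the tails of standing waves of the Gabitov--Turitsyn
equation
\begin{equation}\label{eq:GT}
  i\partial_t u=-\dav\,\partial_x^2u-Q(u,u,u),
\end{equation}
whose nonlinearity is the average
\begin{equation}\label{eq:Q}
  Q(f_1,f_2,f_3):=\frac1L\int_0^L T_{D(s)}^{-1}
  \big[(T_{D(s)}f_1)\,\ol{(T_{D(s)}f_2)}\,(T_{D(s)}f_3)\big]\,ds
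\end{equation}
along the free Schr\"odinger group $T_r:=e^{ir\partial_x^2}$. The function
$D(s):=\int_0^s d_0(\alpha)\,d\alpha$ is the primitive of the dispersion
profile $d_0$, which is real, locally integrable, $L$-periodic and of mean
zero. The constant $\dav\ge0$ is the average dispersion.

The equation comes from fiber optics. In a cable whose dispersion at distance
$t$ equals $\dav+\veps^{-1}d_0(t/\veps)$, with $\veps$ small, a pulse spreads
and refocuses rapidly. Averaging over this fast motion leads to \eqref{eq:GT},
see \cite{GT96,AB98} and, for a justification, \cite{ZGJT01}. A dispersion
managed soliton is the profile $f$ of a standing wave $u=e^{i\omega t}f$. More
precisely, let $f\in H^1(\R)$ if $\dav>0$ and $f\in L^2(\R)$ if $\dav=0$. We
call $f$ a \emph{weak solution} if
\begin{equation}\label{eq:weak}
  \omega\la g,f\ra+\dav\la g',f'\ra=\calQ(g,f,f,f)
  \qquad\text{for all }g\in H^1(\R).
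\end{equation}
Here $\la g,f\ra=\int\ol g f\,dx$, the second term is absent for $\dav=0$, and
\begin{equation}\label{eq:calQ}
  \calQ(f_1,f_2,f_3,f_4):=\frac1L\int_0^L\!\!\int_\R
  \ol{T_{D(s)}f_1}\;T_{D(s)}f_2\;\ol{T_{D(s)}f_3}\;T_{D(s)}f_4\;dx\,ds .
\end{equation}

Solutions were constructed in \cite{ZGJT01} for $\dav>0$ and in
\cite{Kunze04,HL12} for $\dav=0$. Lushnikov \cite{Lushnikov04} predicted that
their tails are exponentially small. For $\dav=0$ and the two-step profile
$d_0=\id_{[0,1)}-\id_{[1,2)}$, smoothness is due to Stanislavova \cite{Sta05},
decay faster than any power to Hundertmark and Lee \cite{HL09}, and exponential
decay to Erdo\u{g}an, Hundertmark and Lee \cite{EHL}. Green and Hundertmark
\cite{GH} then treated all $\dav\ge0$ and the following class of profiles.

\begin{ass}[The profile $d_0$]\label{ass:d0}
a) There are points $0=c_0<c_1<\dots<c_N=L$ such that
$d_0\in W^{1,1}(c_{j-1},c_j)$ for $j=1,\dots,N$.\\
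b) The number $\delta:=\essinf_{[0,L]}|d_0|$ is positive.
\end{ass}

Our aim is a simpler proof of their theorem.

\begin{thm}[Exponential decay, \cite{GH}]\label{thm:main}
Let $d_0$ satisfy Assumption \ref{ass:d0}, and let $\omega>0$ and $\dav\ge0$.
For every weak solution $f$ of \eqref{eq:weak} one can find $\mu,C>0$ with
\[
  |f(x)|\le Ce^{-\mu|x|}\quad\text{and}\quad|\widehat f(k)|\le Ce^{-\mu|k|}
  \qquad\text{for all }x,k\in\R .
\]
\end{thm}

\begin{cor}
In this situation $f$ and $\widehat f$ have holomorphic extensions to the strip
$|\mathrm{Im}\,z|<\mu$.
\end{cor}

\begin{proof}
The Fourier integrals which express either function through the other converge
locally uniformly in that strip.
\end{proof}

The earlier proofs known to us all follow \cite{EHL}, as does the recent work
\cite{HHMV} on the periodic problem. They insert regularized exponential weights
into $\calQ$. To control the weights, \cite{GH} writes $\calQ$ as an oscillatory
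integral, once in position and once in frequency, estimates the two kernels, and
proves multilinear bounds for the resulting majorants, with a gain for separated
supports. A localization formula handles the kinetic energy, and a continuity
argument removes the regularization.

We need none of these steps. Exponential decay of $f$ and $\widehat f$ in the
$L^2$ sense amounts to analyticity of the two curves
\[
  \theta\mapsto e^{i\theta x}f,\qquad\theta\mapsto f(\cdot+\theta)
\]
in $L^2(\R)$. For real $\theta$ both operations are exact symmetries of $Q$, so
each curve solves a cubic equation whose coefficients are analytic in $\theta$.
The part of $f$ in a bounded range of positions, respectively frequencies, moves
analytically for trivial reasons. On the remaining part the equation is a
contraction, because the linearization of $Q$ is compact. One argument thus
covers $f$ and $\widehat f$ and all $\dav\ge0$.

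The ideas combined here have a history. Obtaining decay from analyticity along
a unitary group is the method of Combes and Thomas \cite{CT73} for linear
eigenvalue problems. Inserting a group parameter into a nonlinear equation and
applying the implicit function theorem is the parameter trick of Masuda
\cite{Masuda80} and Angenent \cite{Angenent90} for parabolic equations. Closest
to our use of compactness is Lemma 3.3 of Tang and Xu \cite{TX}. They combine a
compact linearization, a spectral cut-off and rotation invariance to show that
critical points of the Fourier extension inequality on the sphere lie in $H^1$.
Our compactness proof is an elementary case of the $TT^*$ method; much finer
Schatten class bounds for such operators are in \cite{FS17}. The last step, from
$L^2$ bounds to pointwise bounds, is that of \cite{EHL,GH}. No result of these
papers is assumed in the proof.

Section \ref{sec:Q} contains the only estimate in which $d_0$ enters. In Section
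\ref{sec:reduction} we derive the equation for the two curves, and in Section
\ref{sec:decay} we prove Theorem \ref{thm:main}. The appendix proves the simple
case of the analytic implicit function theorem that we use.

\section{A-priori bounds and compactness for $\calQ$}\label{sec:Q}

We write $L^2=L^2(\R)$ and use $\|\cdot\|$ for its norm and for operator norms.
The Fourier transform is $\widehat f(k)=(2\pi)^{-1/2}\int e^{-ikx}f(x)\,dx$.
Constants implicit in $\lesssim$ depend only on $d_0$ and $L$. Let
$\calH:=L^2([0,L]\times\R,\,L^{-1}ds\,dx)$, and for $f,h\in L^2$ put
\[
  (B_fh)(s,x):=(T_{D(s)}f)(x)\,(T_{D(s)}h)(x).
\]

\begin{prop}\label{prop:compact}
Under Assumption \ref{ass:d0}, $B_f$ is a compact operator from $L^2$ to $\calH$
for every $f\in L^2$, and $\|B_f\|\lesssim\|f\|$.
\end{prop}

\begin{proof}
On each interval $(c_{j-1},c_j)$ the profile is continuous and
$|d_0|\ge\delta$, so $D$ is strictly monotone there. Substituting
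$r=D(\sigma)-D(s)$ on each interval, we get for all $s$ and all $\veps>0$
\begin{equation}\label{eq:row}
  \int_{\{\sigma\in[0,L]:\,|D(s)-D(\sigma)|\le\veps\}}
  \frac{d\sigma}{|D(s)-D(\sigma)|^{1/2}}
  \le\frac N\delta\int_{-\veps}^{\veps}\frac{dr}{|r|^{1/2}}
  =\frac{4N}{\delta}\sqrt\veps .
\end{equation}

First let $f$ be a Schwartz function. Then $u_s:=T_{D(s)}f$ satisfies
$\|u_s\|_{L^\infty}\le\|\widehat f\|_{L^1}$, so $B_f$ is bounded, and for
$G\in\calH$
\begin{equation}\label{eq:BB}
  (B_fB_f^*G)(s,\cdot)=\frac1L\int_0^LK(s,\sigma)\,G(\sigma,\cdot)\,d\sigma,
  \qquad K(s,\sigma):=u_s\,T_{D(s)-D(\sigma)}\,\ol{u_\sigma},
\end{equation}
where $u_s$ and $\ol{u_\sigma}$ act by multiplication. For $r\ne0$ the integral
kernel $(4\pi ir)^{-1/2}e^{i(x-y)^2/(4r)}$ of $T_r$ has constant modulus. Since
$\|u_s\|=\|f\|$, the Hilbert--Schmidt norm of $K(s,\sigma)$ is therefore
\begin{equation}\label{eq:HS}
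  \|K(s,\sigma)\|_{\mathrm{HS}}=\frac{\|f\|^2}{|4\pi(D(s)-D(\sigma))|^{1/2}}
\end{equation}
whenever $D(s)\ne D(\sigma)$, which holds for almost all $(s,\sigma)$.

Write $B_fB_f^*=K_{\le\veps}+K_{>\veps}$ by splitting the integral in
\eqref{eq:BB} according to whether $|D(s)-D(\sigma)|\le\veps$ or not. By
\eqref{eq:HS} the kernel of $K_{>\veps}$ is square integrable on
$([0,L]\times\R)^2$, so $K_{>\veps}$ is compact. The right side of
\eqref{eq:HS} is symmetric in $s,\sigma$ and dominates the operator norm of
$K(s,\sigma)$. Hence Schur's test and \eqref{eq:row} give
\begin{equation}\label{eq:near}
  \|K_{\le\veps}\|\lesssim\sqrt\veps\,\|f\|^2 .
\end{equation}
Letting $\veps\to0$ shows that $B_fB_f^*$, and with it $B_f$, is compact. For
$\veps=2\max|D|$ we have $K_{>\veps}=0$, and \eqref{eq:near} becomes
$\|B_f\|^2\lesssim\|f\|^2$.

For general $f\in L^2$ take Schwartz functions $f_n\to f$. Since $B_f$ is linear
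in $f$, the bound just proved shows that $B_{f_n}$ converges in norm to a
compact operator of norm $\lesssim\|f\|$. This operator is $B_f$, because
$B_{f_n}h\to B_fh$ in $L^1([0,L]\times\R)$ by the Cauchy--Schwarz inequality.
\end{proof}

Because of the complex conjugate in \eqref{eq:Q}, the words linear and
multilinear refer to real scalars from now on.

\begin{cor}\label{cor:Q}
The identity $\la g,Q(f_1,f_2,f_3)\ra=\calQ(g,f_1,f_2,f_3)$ defines
\eqref{eq:Q} as a bounded trilinear map $Q:(L^2)^3\to L^2$. For every
$f\in L^2$ its linearization
\[
  \Lambda_fh:=Q(h,f,f)+Q(f,h,f)+Q(f,f,h)
\]
is a compact operator on $L^2$.
\end{cor}

\begin{proof}
The first claim follows from
$\calQ(g,f_1,f_2,f_3)=\la B_gf_2,B_{f_1}f_3\ra_\calH$. Each of the three
integrands in $\la g,\Lambda_fh\ra$ has modulus $|B_fg|\,|B_fh|$, so
\[
  \|\Lambda_fh\|\le3\|B_f\|\,\|B_fh\|_\calH .
\]
A bounded sequence $(h_n)$ has a subsequence along which $B_fh_n$ is Cauchy, and
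then $\Lambda_fh_n$ is Cauchy along it as well.
\end{proof}

\begin{rem}
The rest of the paper uses $d_0$ only through Corollary \ref{cor:Q}. As a
by-product, Theorem \ref{thm:main} holds for \emph{every} integrable profile for
which $\calQ$ is bounded on $(L^2)^4$, that is, for which
$\|B_f\|\lesssim\|f\|$. Indeed, each level set $\{D=r\}$ is then a null set,
since otherwise the unitary operator $T_r$ would map $L^2$ into $L^4$. So the
distribution function of $D$ on $[0,L]$ is uniformly continuous, and
\[
  m(\veps):=\sup_{r\in\R}\frac1L\big|\{\sigma\in[0,L]:|D(\sigma)-r|\le\veps\}\big|
  \to0\qquad\text{as }\veps\to0 .
\]
For Schwartz $f$ we have $\|K(s,\sigma)\|\le\|\widehat f\|_{L^1}^2$, hence
$\|K_{\le\veps}\|\le m(\veps)\|\widehat f\|_{L^1}^2$ by Schur's test. With this
in place of \eqref{eq:near}, compactness of $B_f$ follows as above.
\end{rem}

\section{Reduction to a Fixed Point Equation}\label{sec:reduction}

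\begin{definition}
A function $w$ of a real variable with values in a Banach space is
\emph{analytic at $0$} if, for some $\rho>0$,
\[
  w(\theta)=\sum_{n\ge0}\theta^nw_n\quad\text{for }|\theta|\le\rho,
  \qquad\text{with}\qquad
  \rn{w}:=\sum_{n\ge0}\rho^n\|w_n\|<\infty .
\]
\end{definition}

Let $X$ be multiplication by $x$, let $P=-i\partial_x$, and let
$R:=(\omega+\dav P^2)^{-1}$, which is bounded on $L^2$ for all $\omega>0$ and
$\dav\ge0$. By Corollary \ref{cor:Q} and Plancherel's theorem, a weak solution
of \eqref{eq:weak} satisfies
\begin{equation}\label{eq:fixed}
  f=R\,Q(f,f,f).
\end{equation}

\begin{lem}[Symmetries]\label{lem:symmetry}
Let $A$ be $X$ or $P$, and put $U_\theta:=e^{i\theta A}$ and
$R_\theta:=U_\theta RU_\theta^{-1}$. If $f\in L^2$ solves \eqref{eq:fixed}, then
\begin{equation}\label{eq:orbit}
  U_\theta f=R_\theta\,Q(U_\theta f,U_\theta f,U_\theta f)
  \qquad\text{for all }\theta\in\R .
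\end{equation}
Moreover, $\theta\mapsto R_\theta$ is analytic at $0$ in the operator norm.
\end{lem}

\begin{proof}
Taking Fourier transforms, one checks that for $h\in L^2$
\[
  (T_re^{i\theta P}h)(x)=(T_rh)(x+\theta),\qquad
  (T_re^{i\theta X}h)(x)=e^{i\theta x-ir\theta^2}(T_rh)(x-2r\theta).
\]
If $U_\theta$ is applied to all four entries of \eqref{eq:calQ}, the phases
cancel and the shift disappears in the $x$-integral. So $\calQ$ does not change,
which means that $Q(U_\theta f,U_\theta f,U_\theta f)=U_\theta Q(f,f,f)$. This
gives \eqref{eq:orbit}.

For $A=P$ we have $R_\theta=R$. For $A=X$ and small $\theta$,
\[
  R_\theta=\big(\omega+\dav(P-\theta)^2\big)^{-1}=R\sum_{n\ge0}S_\theta^{\,n},
  \qquad S_\theta:=2\theta\,\dav PR-\theta^2\dav R .
\]
Here $\dav PR$ is the Fourier multiplier $\dav k/(\omega+\dav k^2)$, which is
bounded for every $\dav\ge0$. Thus $\rn{S}<1$ for small $\rho$, and the series
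converges in the submultiplicative norm $\rn{\cdot}$.
\end{proof}

The next lemma is a special case of the analytic implicit function theorem, see
for instance \cite[\S15]{Deimling}. Appendix \ref{sec:appendix} derives it from
the contraction principle.

\begin{lem}\label{lem:IFT}
Let $E$ be a real Banach space and
\[
  \Phi_\theta(v)=a_0(\theta)+a_1(\theta)[v]+a_2(\theta)[v,v]+a_3(\theta)[v,v,v],
  \qquad v\in E,
\]
where $a_0(\theta)\in E$ and the bounded $j$-linear maps $a_j(\theta):E^j\to E$
are analytic at $\theta=0$ in norm. Suppose that $a_0(0)=0$ and
$\|a_1(0)\|<1/2$. If $v(\theta)=\Phi_\theta(v(\theta))$ for all small $\theta$,
and if $v$ is continuous with $v(0)=0$, then $v$ is analytic at $0$.
\end{lem}

\section{The Exponential Decay}\label{sec:decay}

\subsection{Decay in $L^2$: real space and Fourier space}

\begin{prop}\label{prop:L2}
Under the hypotheses of Theorem \ref{thm:main}, the functions $e^{\rho|x|}f(x)$
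and $e^{\rho|k|}\widehat f(k)$ belong to $L^2$ for some $\rho>0$.
\end{prop}

\begin{proof}
Let $A$ be $X$ or $P$. The projections $\id_{\{|A|>\tau\}}$ tend to zero
strongly as $\tau\to\infty$, hence uniformly on compact subsets of $L^2$. Since
$R\Lambda_f$ is compact by Corollary \ref{cor:Q}, we can fix $\tau$ so that
$\Pi:=\id_{\{|A|>\tau\}}$ satisfies
\begin{equation}\label{eq:small}
  \|\Pi R\Lambda_f\|<1/2 .
\end{equation}
Write $U_\theta f=\Pi U_\theta f+U_\theta(1-\Pi)f$ and use \eqref{eq:orbit} in
the first term only. This shows that the continuous curve
$v(\theta):=U_\theta f-f$ solves $v(\theta)=\Phi_\theta(v(\theta))$, where
\[
  \Phi_\theta(v):=\Pi R_\theta\,Q(f+v,f+v,f+v)+U_\theta(1-\Pi)f-f .
\]
This is a cubic polynomial in $v$. Its coefficients are analytic at $\theta=0$,
because $R_\theta$ is, and because $\|A^n(1-\Pi)\|\le\tau^n$ makes the
exponential series for $U_\theta(1-\Pi)f$ converge. At $\theta=0$ its constant
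term vanishes by \eqref{eq:fixed}, and its linear term is $\Pi R\Lambda_f$. By
\eqref{eq:small} and Lemma \ref{lem:IFT}, the curve $\theta\mapsto U_\theta f$
is analytic at $0$.

The two choices of $A$ show that $\theta\mapsto e^{i\theta y}\varphi(y)\in L^2$
is analytic at $0$ for $\varphi=f$ and for $\varphi=\widehat f$. An $L^2$ limit
of difference quotients agrees almost everywhere with their pointwise limit. By
induction, the $n$th derivative of this curve near $0$ is therefore
$(iy)^ne^{i\theta y}\varphi$, and its Taylor coefficients are
$(iy)^n\varphi/n!$. Hence, for small $\rho>0$,
\[
  \|e^{\rho|y|}\varphi\|\le\sum_{n\ge0}\frac{\rho^n}{n!}\,\|y^n\varphi\|<\infty .
  \qedhere
\]
\end{proof}

\begin{rem}
The implicit function theorem does not apply to \eqref{eq:orbit} itself, since
$if$ lies in the kernel of $1-R\Lambda_f$. The cut-off $\Pi$ removes this
obstruction, and no information about the kernel is required.
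\end{rem}

\subsection{Pointwise bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi$ be $f$ or $\widehat f$. By Proposition \ref{prop:L2}, both
$\varphi$ and $\widehat\varphi$ remain in $L^2$ after multiplication by
$e^{\rho|\cdot|}$. In particular $\varphi\in H^1(\R)$, so $\varphi$ is
continuous and vanishes at infinity. Integrating $(|\varphi|^2)'$ over the
half-line which starts at $y$ and points away from the origin, we find
\[
  |\varphi(y)|^2\le2\int_{|z|\ge|y|}|\varphi(z)|\,|\varphi'(z)|\,dz
  \le2e^{-\rho|y|}\,\|e^{\rho|\cdot|}\varphi\|\,\|\varphi'\| .
\]
This is the assertion, with $\mu=\rho/2$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:IFT}}\label{sec:appendix}

Choose $\veps>0$ with $\sum_{j=1}^3j\veps^{j-1}\|a_j(0)\|<1/2$. Since
$\rn{a_j}\to\|a_j(0)\|$ as $\rho\to0$, there is $\rho>0$ with
\begin{equation}\label{eq:choice}
  \sum_{j=1}^3j\veps^{j-1}\rn{a_j}\le\frac12,\qquad\rn{a_0}\le\frac\veps2 .
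\end{equation}
The $E$-valued power series $w$ with $\rn{w}<\infty$ form a Banach space, and
multiplying out gives
\[
  \rn{a_j[w^1,\dots,w^j]}\le\rn{a_j}\rn{w^1}\cdots\rn{w^j}
\]
for any such series $w^1,\dots,w^j$. By \eqref{eq:choice}, the map which sends
$w$ to the series $\theta\mapsto\Phi_\theta(w(\theta))$ has Lipschitz constant
at most $1/2$ on the ball $\rn{w}\le\veps$. It sends $0$ to $a_0$, so it maps
this ball into itself and has a fixed point $w$ there.

For $|\theta|\le\rho$ we have $\|w(\theta)\|\le\veps$ and
$\|a_j(\theta)\|\le\rn{a_j}$. By \eqref{eq:choice} again, $\Phi_\theta$ has
Lipschitz constant at most $1/2$ on the closed ball of radius $\veps$ in $E$, so
it has at most one fixed point in that ball. For small $\theta$ both $v(\theta)$
and $w(\theta)$ are such fixed points. Thus $v=w$ near $0$. \qed

\end{document}
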